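# The equivariant Novikov inequalities from one Mayer–Vietoris sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the equivariant Novikov inequalities of Braverman and Farber, for every compact Lie group, equivariant flat bundle and closed basic 1-form of Bott type. Rounding a Čech cocycle replaces the form by a circle-valued map whose critical points all lie in one fibre. The inequalities then follow from lower semicontinuity of rank in the Mayer–Vietoris sequence of two half-circles. No Morse, Bott or Novikov inequality is assumed.

## 1. Introduction

### 1.1. The theorem

Flat bundles are complex and of finite rank. Given a flat bundle $F=(F,\nabla)$ and a closed real 1-form $\omega$, write $F_\omega=(F,\nabla+\omega)$. Wherever $\omega=dg$, multiplication by $e^g$ is an isomorphism $F_\omega\to F$.

Let a compact Lie group $G$, possibly disconnected, act on a closed manifold $M$. Fix the following data.

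* An *equivariant flat bundle* $F$. This means that $G$ acts on $F$ preserving $\nabla$, and that covariant differentiation along the orbits equals the infinitesimal action.
* A closed real 1-form $\theta$ that is *basic*, that is, invariant and zero on vectors tangent to the orbits.

Assume that $\theta$ is *nondegenerate in the sense of Bott*: its zero set $C$ is a submanifold, and its Hessian is nondegenerate on the normal bundle $\nu$ of $C$. An invariant metric splits $\nu=\nu^+\oplus\nu^-$ according to the sign of the Hessian. For a component $Z$ of $C$, let $\operatorname{ind}Z$ be the rank of $\nu^-|_Z$, let $o(Z)$ be the orientation bundle of $\nu^-|_Z$, and let $G_Z$ be the stabilizer of $Z$. Put

$$
\mathcal M^G=\sum_Z\frac{\lambda^{\operatorname{ind}Z}}{|G:G_Z|}\sum_{i\ge0}\lambda^i\dim H^i_{G_Z}(Z;F\otimes o(Z)),
\qquad
\mathcal N^G=\sum_{i\ge 0}\lambda^i\beta_i^G .
$$

Here the *equivariant Novikov number* $\beta_i^G$ is the value of $\dim H^i_G(M;F_{t\theta})$ for all but finitely many real $t$. Its existence is proved below, and the definition of $H^*_G$ is recalled in §3.

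Write $R\succeq S$ if $R-S=(1+\lambda)Q$ for a power series $Q$ with nonnegative integer coefficients. This relation is transitive.

**Theorem** (Braverman–Farber [BF2, Theorem 1.7]). $\ \mathcal M^G\succeq\mathcal N^G$.

### 1.2. Earlier proofs

The theorem extends the inequalities of Bott [Bo], Novikov [N] and Atiyah–Bott [AB]. In [BF2] it is reduced, by the Borel construction, to the case $G=1$. That case contains the difficulty, and it has been treated in three ways.

1. **Analysis.** The original proof [BF1] uses spectral estimates for Bismut's modification of the Witten Laplacian. Braverman and Silantyev [BS] simplified the local analysis and allowed boundaries and more degenerate zeros.

2. **The deformation complex.** Farber [F1, §§2–4, 6] gave a topological proof, written for integral classes. He cuts the manifold along a regular fibre, chooses an adapted cell structure, and lifts the cells so as to obtain a complex over a subring of $\mathbb Z[\pi_1]$. From this he builds a complex over $\mathbb Z[\tau]$, identifies and compares its specializations, and applies Bott's inequalities to the cut manifold. Real classes require in addition a rational approximation, as in [F2, §2], and a comparison of Novikov numbers. This is the simplest earlier proof known to me. See also the monograph [F3].

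3. **Cyclic covers.** Following an idea of Eliashberg and Gromov, Farber [F2] modifies the form to an exact one on large cyclic covers, applies Morse inequalities there, and passes to a limit. That argument is written for Morse zeros and $L^2$-Betti numbers.

### 1.3. What is new

The contribution is a proof for $G=1$ that removes two layers from Farber's argument.

* **No chain complex adapted to the form is constructed.** The cell structure, the lifts and the deformation complex are replaced by one $2\times2$ block matrix of restriction maps in cohomology (Lemma 3).
* **The inequalities for functions are not an input.** We round the periods of $\theta$ *relative to* $C$, by the explicit formula (2). This handles all real classes and also puts all of $C$ in one fibre (Lemma 2). There is then no induction over critical values. What remains of Morse theory is the computation at a single critical level, which we prove (Lemma 4).

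The underlying ideas have precedents. Rational approximation goes back to Tischler [T], and letting the monodromy degenerate is the idea behind [N] and [F1]. Exact sequences of the kind used here are classical for circle-valued maps [Mi, BH]. Lemma 1 is the usual generic-rank argument (compare [BF1, §1]), Lemma 4 is essentially Bott's computation, and §3 follows the reduction in [BF2]. All these steps are proved here.

### 1.4. Standard facts used

Cohomology means sheaf cohomology with coefficients in the sheaf of parallel sections. On manifolds it agrees with de Rham and singular cohomology. We write $P(Y;F)$ and $P(Y,Y';F)$ for Poincaré polynomials in $\lambda$. Besides exact sequences, excision and homotopy invariance, we use four textbook facts.

* **Good covers** [BT, Br]. Every open cover of a closed manifold has a finite refinement whose nonempty intersections are contractible. The Čech complex of such a cover computes the cohomology of every flat bundle.
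* **Continuity** [Br, Ch. II]. For a decreasing sequence of compact subsets $K_j$ of a manifold, $H^*(\bigcap K_j;F)=\varinjlim H^*(K_j;F)$.
* **Thom isomorphism** [BT, Br]. For a real vector bundle $W\to Z$ of rank $m$ and a flat bundle $F$ on $W$, we have $H^i(W,W\setminus Z;F)\cong H^{i-m}(Z;F\otimes o(W))$.
* **Morse–Bott lemma** [W, §4]. Let $Z$ be a compact nondegenerate critical manifold of a function $h$, with $h|_Z=0$. Then $h=|x|^2-|y|^2$ on a suitable tubular neighbourhood $\{(x,y)\in\nu^+\oplus\nu^-:|x|,|y|<\varepsilon\}$, for suitable fibre metrics.

## 2. Proof for the trivial group

Let $X$ be a closed manifold, $F$ a flat bundle on it, and $\theta$ a closed 1-form that is nondegenerate in the sense of Bott, with zero set $C$. Write $\mathcal M,\mathcal N$ for the two series when $G=1$.

On a tubular neighbourhood $U$ of $C$ we have $\theta=df$ with $f|_C=0$. Choose a compact neighbourhood $K\subset U$ of $C$. (If $C$ is empty, so are $U$ and $K$.) Choose a finite good cover $\{U_\alpha\}$ refining $\{U,X\setminus K\}$. On each $U_\alpha$ choose a primitive $f_\alpha$ of $\theta$, taking $f_\alpha=f$ whenever $U_\alpha\subset U$.

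On nonempty overlaps the differences

$$c_{\alpha\beta}=f_\alpha-f_\beta$$

are constants, and they form a cocycle. They generate a free abelian group $\Gamma\subset\mathbb R$ of finite rank.

For a homomorphism $\chi:\Gamma\to\mathbb C^*$, let $F^\chi$ be the flat bundle obtained by gluing the bundles $F|_{U_\alpha}$ by the rule $\sigma_\alpha=\chi(c_{\alpha\beta})\sigma_\beta$. If a closed form $\omega$ has primitives $g_\alpha$ on $U_\alpha$, the map $\sigma\mapsto(e^{g_\alpha}\sigma)_\alpha$ shows that

$$
F_\omega\cong F^\chi\quad\text{whenever}\quad e^{g_\alpha-g_\beta}=\chi(c_{\alpha\beta})\text{ on all overlaps.}\tag{1}
$$

In particular $F_{t\theta}\cong F^{\chi_t}$, where $\chi_t(c)=e^{tc}$.

**Lemma 1.** *For all but finitely many real $t$, the polynomial $P(X;F_{t\theta})$ has one and the same value $\mathcal N$. Moreover $P(X;F^\chi)\succeq\mathcal N$ for every $\chi$.*

*Proof.* Order the cover, and represent a section of $F^\chi$ over $U_{\alpha_0}\cap\dots\cap U_{\alpha_i}$, where $\alpha_0<\dots<\alpha_i$, by its component $\sigma_{\alpha_0}$. The Čech cochain spaces $\check C^i$ are then finite-dimensional and independent of $\chi$. The differential $\delta_\chi^i$ is that of $F$, with the term omitting $\alpha_0$ multiplied by $\chi(c_{\alpha_0\alpha_1})$. By rank–nullity,

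$$
P(X;F^\chi)=\sum_i\lambda^i\dim\check C^i-(1+\lambda)\sum_i\lambda^i\operatorname{rank}\delta^i_\chi .
$$

Each minor of $\delta^i_\chi$ is a finite sum $\sum_{c\in\Gamma}b_c\,\chi(c)$, with coefficients $b_c$ independent of $\chi$. Suppose the minor is nonzero for some $\chi$, so that some $b_c\neq0$. The real-analytic function $\sum b_ce^{tc}$ is then nonzero for large $|t|$, since one term dominates. Hence it has finitely many real zeros.

There are finitely many minors. So for $t$ outside a finite set, $\operatorname{rank}\delta^i_{\chi_t}=\max_\chi\operatorname{rank}\delta^i_\chi$ for all $i$. Both assertions follow. ∎

**Lemma 2.** *There are an integer $k>0$ and a smooth map $u:X\to\mathbb R/\mathbb Z$ such that:*

(a) *$u=kf \bmod \mathbb Z$ on $K$, and in particular $u|_C=0$;*

(b) *the critical set of $u$ is $C$;*

(c) *for every real $s$, the bundle $F_{s\,du}$ is isomorphic to some $F^\chi$.*

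*Proof.* Fix a basis of $\Gamma$ and a partition of unity $\{\rho_\beta\}$ subordinate to the cover. Given $k$, define a homomorphism $n:\Gamma\to\mathbb Z$ by setting $n(c)=\lfloor kc\rfloor$ on the basis elements. The error $\eta(c)=n(c)-kc$ is additive in $c$. For each fixed $c\in\Gamma$ it is bounded independently of $k$. On $U_\alpha$ put

$$
u_\alpha=kf_\alpha+\sum_\beta\eta(c_{\alpha\beta})\,\rho_\beta ,\tag{2}
$$

summing over those $\beta$ for which $U_\beta$ meets $U_\alpha$. On $U_\alpha\cap U_\gamma$, the cocycle identity and $\sum\rho_\beta=1$ give

$$u_\alpha-u_\gamma=kc_{\alpha\gamma}+\eta(c_{\alpha\gamma})=n(c_{\alpha\gamma})\in\mathbb Z .$$

So the $u_\alpha$ define a map $u:X\to\mathbb R/\mathbb Z$. Property (c) follows from (1), with $g_\alpha=su_\alpha$ and $\chi(c)=e^{s\,n(c)}$.

Every member of the cover that meets $K$ lies in $U$. Hence $c_{\alpha\beta}=0$ whenever $U_\alpha\cap U_\beta$ meets $K$. This gives (a), and shows that $du=k\theta$ on $\operatorname{int}K$.

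By (2), $|du-k\theta|$ is bounded independently of $k$, in any fixed Riemannian metric. On the compact set $X\setminus\operatorname{int}K$, the norm $|\theta|$ has a positive lower bound. So (b) holds for large $k$. ∎

Fix such a map $u$, and split the circle into two halves:

$$
A=u^{-1}\big[-\tfrac14,\tfrac14\big],\qquad B=u^{-1}\big[\tfrac14,\tfrac34\big],\qquad V_\pm=u^{-1}\big(\pm\tfrac14\big).
$$

Every nonzero value of $u$ is regular. Thus $A$ and $B$ are compact manifolds with common boundary $V_-\sqcup V_+$, and all four spaces have finite-dimensional cohomology. Any of them may be empty. Let

$$h_A:A\to[-\tfrac14,\tfrac14],\qquad h_B:B\to[-\tfrac14,\tfrac14]$$

be the real lifts of $u$ and of $u-\frac12$ respectively. On $V_\pm$ we have $h_A=\pm\frac14$ and $h_B=\mp\frac14$.

**Lemma 3.** *For large $s$, $\ P(A,V_-;F)\succeq P(X;F_{s\,du})$.*

*Proof.* Identify $F_{s\,du}$ with $F$ by the factor $e^{sh_A}$ over $A$, by $e^{sh_B}$ over $B$, and by the constant $e^{-s/4}$ over $V_\pm$. Put $z=e^{-s/2}$. Omitting the coefficients $F$, the Mayer–Vietoris sequence reads

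$$
\cdots\to H^i(X;F_{s\,du})\to H^i(A)\oplus H^i(B)\xrightarrow{\ \varphi^i_z\ }H^i(V_-)\oplus H^i(V_+)\to\cdots,
$$

where

$$
\varphi_z^i(a,b)=\big(\,a|_{V_-}-z\,b|_{V_-},\ \ z\,a|_{V_+}-b|_{V_+}\big).
$$

This formula also makes sense at $z=0$. Define

$$
\Pi(z)=\sum_i\lambda^i\big(\dim\ker\varphi_z^i+\lambda\dim\operatorname{coker}\varphi_z^i\big).
$$

By exactness, $\Pi(e^{-s/2})=P(X;F_{s\,du})$.

Up to a sign, $\varphi^i_0$ is the direct sum of the restrictions $H^i(A)\to H^i(V_-)$ and $H^i(B)\to H^i(V_+)$. The second is an isomorphism, because $h_B$ has no critical points and so $B\cong V_+\times[-\frac14,\frac14]$. The exact sequence of the pair $(A,V_-)$ therefore gives $\Pi(0)=P(A,V_-;F)$.

By rank–nullity,

$$
\Pi(0)-\Pi(z)=(1+\lambda)\sum_i\lambda^i\big(\operatorname{rank}\varphi^i_z-\operatorname{rank}\varphi^i_0\big).
$$

A minor that is nonzero at $z=0$ stays nonzero for small $z$. So these differences of ranks are nonnegative when $s$ is large. ∎

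**Lemma 4.** $P(A,V_-;F)=\mathcal M$.

*Proof.* Write $h=h_A$ and $A_r=\{h\le r\}$. The critical set of $h$ is $C\subset h^{-1}(0)$, and $h=kf$ near $C$. On $A\setminus C$, the flow of $-\operatorname{grad}h/|\operatorname{grad}h|^2$ lowers $h$ at unit speed.

For each $r>0$, this flow deformation retracts $A$ onto $A_r$. By continuity, the restriction $H^*(A;F)\to H^*(A_0;F)$ is an isomorphism. The flow also deformation retracts $A_0\setminus C$ onto $V_-$, since a trajectory starting in $A_0\setminus C$ immediately enters $\{h<0\}$, where there are no critical points. By the five lemma,

$$
H^*(A,V_-;F)\cong H^*(A_0,V_-;F)\cong H^*(A_0,A_0\setminus C;F).\tag{3}
$$

By excision, the last group can be computed in any open neighbourhood of $C$ in $A_0$. The Morse–Bott lemma provides one that is the disjoint union, over the components $Z$, of the sets

$$D_Z=\{(x,y)\in(\nu^+\oplus\nu^-)|_Z:\ |x|\le|y|<\varepsilon\}.$$

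In $D_Z$, the complement of $Z$ is given by $y\ne0$. Shrinking $x$ to $0$ therefore deformation retracts the pair $(D_Z,D_Z\setminus Z)$ onto $(D^-_Z,D^-_Z\setminus Z)$, where $D_Z^-$ is the open $\varepsilon$-disc bundle of $\nu^-|_Z$. The Thom isomorphism now gives

$$H^i(A,V_-;F)\cong\bigoplus_ZH^{i-\operatorname{ind}Z}(Z;F\otimes o(Z)).\qquad∎$$

**Conclusion for $G=1$.** Take $s$ large. Lemma 4, Lemma 3, and Lemma 1 together with Lemma 2(c) give, in this order,

$$
\mathcal M=P(A,V_-;F)\ \succeq\ P(X;F_{s\,du})\ \succeq\ \mathcal N.\qquad∎
$$

## 3. Proof for an arbitrary compact group

We first recall Borel's definition of equivariant cohomology, in the finite-dimensional form used to state the theorem. Let $G$ act freely on a manifold $E$, and put $X=E\times_GM$.

The pullback of $\theta$ to $E\times M$ is basic, so it descends to a closed form $\theta^E$ on $X$. The bundle $F^E=E\times_GF$ inherits a flat connection. Indeed, its sections are the invariant sections $\sigma$ upstairs, and for these $\nabla\sigma$ is invariant and vanishes along the orbits. By construction $(F_{t\theta})^E=(F^E)_{t\theta^E}$.

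If $E$ is $(p+1)$-connected, or merely $(p+1)$-acyclic over $\mathbb C$, then by definition

$$H^i_G(M;F)=H^i(X;F^E)\qquad(i\le p).\tag{4}$$

The choice of $E$ does not matter. For another choice $E'$, the space $(E\times E')\times_GM$ fibres over both models with $(p+1)$-acyclic fibres, so both pullback maps are isomorphisms in these degrees.

Fix $p$. Embed $G$ in a unitary group $U(m)$, and let $E$ be the Stiefel manifold of orthonormal $m$-frames in $\mathbb C^{m+p+1}$. It is closed and $(2p+2)$-connected, so it serves in (4) for $G$ and for every $G_Z$. The manifold $X$ is closed.

A local section of $E\to E/G$ over an open set $O$ identifies the part of $X$ above $O$ with $O\times M$. Under this identification, $\theta^E$ is the pullback of $\theta$. Hence $\theta^E$ is nondegenerate in the sense of Bott, with zero set $E\times_GC$ and negative normal bundle $E\times_G\nu^-$.

Since $E$ is connected, the components of $E\times_GC$ are the images $Z^E=E\times_{G_Z}Z$ of the sets $E\times Z$. Two components of $C$ have the same image exactly when they lie in one $G$-orbit. Thus each $Z^E$ arises from $|G:G_Z|$ components of $C$. It has index $\operatorname{ind}Z$ and orientation bundle $o(Z)^E$.

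Let $\mathcal M,\mathcal N$ be the polynomials of §2 for $(X,F^E,\theta^E)$. Applying (4) to each $G_Z$-manifold $Z$ gives

$$
\mathcal M=\sum_Z\frac{\lambda^{\operatorname{ind}Z}}{|G:G_Z|}\,P\big(Z^E;(F\otimes o(Z))^E\big)\equiv\mathcal M^G\pmod{\lambda^{p+1}}.
$$

Applying (4) to $F_{t\theta}$ and using Lemma 1 shows that $\beta^G_i$ exists for $i\le p$, and that $\mathcal N\equiv\mathcal N^G\pmod{\lambda^{p+1}}$. Since $1+\lambda$ is an invertible power series,

$$
\frac{\mathcal M^G-\mathcal N^G}{1+\lambda}\equiv\frac{\mathcal M-\mathcal N}{1+\lambda}\pmod{\lambda^{p+1}}.
$$

By §2, the right side has nonnegative integer coefficients. As $p$ is arbitrary, so does the left side. This proves the Theorem. ∎

## 4. A remark on degenerate zeros

Up to and including (3), the argument in §2 uses only that $\theta=df$ on a neighbourhood $U$ of its zero set $C$, with $f|_C=0$. Under this hypothesis alone, put $U_-=\{x\in U:f(x)\le0\}$. Then (3) and excision show that $H^*(U_-,U_-\setminus C;F)$ is finite-dimensional, and the same proof gives

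$$P(U_-,U_-\setminus C;F)\succeq\mathcal N .$$

This covers, for example, arbitrary isolated zeros. Nondegeneracy of the Hessian is needed only to evaluate the left side. For zeros that are minimally degenerate in the sense of Kirwan, compare [BS].
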